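\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\kC}{\mathcal C}
\newcommand{\rmD}{\mathrm D}
\newcommand{\rmT}{\mathrm T}
\newcommand{\rmF}{\mathrm F}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of subdiffusive concentration for the chemical distance]{A short proof of subdiffusive concentration for the chemical distance in Bernoulli percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

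\begin{abstract}
Can and Nguyen \cite{CN} showed that, in supercritical Bernoulli percolation on $\Z^d$, the chemical distance between points $n$ apart has exponential tails around its mean at scale $\sqrt{n/\log n}$. We give a short proof of their theorem, valid in every direction. We place a deterministic copy of the lattice above the percolation graph and charge a toll for changing layers. The resulting metric obeys deterministic bounds. A single counting estimate controls both its response to closing an edge and its discrepancy from the chemical distance. The only outside ingredients are three classical percolation estimates and Talagrand's variance inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model and main result}
Fix $d\ge2$ and $p\in(p_c(d),1)$, where $p_c(d)$ is the critical parameter of bond percolation on $\Z^d$. Declare the nearest-neighbor edges of $\Z^d$ open with probability $p$ and closed otherwise, independently. Almost surely there is exactly one infinite open cluster $\kC_\infty$; see \cite{Gri}. The \emph{chemical distance} $\rmD(u,v)\in[0,\infty]$ is the least number of edges of an open path from $u$ to $v$. Let $x^*$ be the point of $\kC_\infty$ nearest to $x$ in $\|\cdot\|_\infty$, with ties settled by any fixed rule. Then
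\[
\rmD^*(u,v):=\rmD(u^*,v^*)
\]
is finite and satisfies the triangle inequality on all of $\Z^d$. We write $|x|:=\|x\|_1$. Throughout the paper $y\in\Z^d$ is a point with $|y|\ge2$, and
\[
n:=|y|,\qquad \rmD^*_y:=\rmD^*(0,y),\qquad \sigma:=\sqrt{n/\log n}.
\]

Antal and Pisztora \cite{AP} proved that the chemical distance is at most linear outside an exponentially unlikely event. Garet and Marchand obtained the law of large numbers \cite{GM04} and moderate deviation bounds at scale $\sqrt n$ \cite{GM10}. Dembin \cite{Dem} proved that the variance is $O(n/\log n)$. The following theorem implies that bound. For $y=n\mathbf e_1$ it is the main result of Can and Nguyen \cite[Theorem 1.1]{CN}, and our purpose is to prove it in a simpler way.

\begin{theorem}\label{thm:main}
There is $c=c(d,p)>0$ such that for all $y\in\Z^d$ with $n=|y|\ge2$ and all $\kappa\ge0$,
\[
\pr\left(\big|\rmD^*_y-\E[\rmD^*_y]\big|\ge\kappa\sqrt{\frac{n}{\log n}}\right)\le c^{-1}\exp(-c\kappa).
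\]
\end{theorem}

The scale $\sigma$ comes from first-passage percolation. There the variance bound is due to Benjamini, Kalai and Schramm \cite{BKS}, and the exponential tails to Bena\"im and Rossignol \cite{BR} and to Damron, Hanson and Sosoe \cite{DHS}. Those results need moment assumptions on the weights, whereas a closed edge has infinite weight. One must therefore control the detours around the edges of a geodesic. Cerf and Dembin \cite{CD} did this by a multiscale renormalization. Can and Nguyen did it by combining a random \emph{effective radius} with lattice animal bounds, a method also used in \cite{CNN,Ngu}. Gorski and Procaccia \cite{GP} use lattice animal bounds for a related problem on graphs of polynomial growth.

\subsection{Method of the proof}\label{sec:method}
We keep the plan of \cite{CN}: prove concentration for a modified distance with a cutoff of order $\log^2n$, and then compare it with $\rmD^*_y$. What changes is the modified distance. Let $\rho=\rho(d,p)\ge2$ be the integer fixed in Section \ref{sec:good}, and put
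\[
\ell:=\lceil\log^2n\rceil,\qquad M:=3\rho^2\ell .
\]
The \emph{two-layer graph} has a ground vertex $x$ and an upper vertex $\hat x$ for each $x\in\Z^d$, and three kinds of edges:
\begin{itemize}
\item a \emph{ground edge} $\{u,v\}$ of length $1$ for each open edge $\{u,v\}$;
\item an \emph{upper edge} $\{\hat u,\hat v\}$ of length $\rho$ for each edge $\{u,v\}$ of $\Z^d$, open or not;
\item a \emph{ladder} $\{x,\hat x\}$ of length $M$ for each $x\in\Z^d$.
\end{itemize}
Let $\dist$ be its path metric and set
\[
\rmT:=\dist(\hat0,\hat y).
\]
The idea of adding deterministic shortcuts is due to Garet and Marchand \cite{GM10}, who join all pairs of points in a mesoscopic box by edges of one fixed length. The point of our variant is that a shortcut can be extended at linear cost, without paying the toll $M$ again.

\medskip
\noindent\textbf{Part A: Subdiffusive concentration for the two-layer distance.}

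\begin{theorem}\label{thm:T}
There are constants $C,c>0$ and, for each $y$, a number $\mu=\mu(y)$ such that
\[
\pr(|\rmT-\mu|>\kappa\sigma)\le C\exp(-c\kappa)\qquad\text{for all }\kappa\ge0.
\]
\end{theorem}

Suppose that we close a ground edge of a geodesic. If both of its endpoints still lie in large clusters, there is usually a short open path between them. If one of them does not, the geodesic takes a ladder nearby, and we move that ladder past the edge. A large cost thus forces a rare local event, which we call a bad vertex. Counting bad vertices along paths shows that the sum of the squared costs is $O(n)$.

We then apply Talagrand's inequality to truncations of a spatial average of $\rmT$. Averaging originates in \cite{BKS}, and we use it in the form of \cite{AZ,DHS}. Obtaining tail bounds from the variances of truncations is also an idea of \cite{BKS} (see the remark closing that paper), developed by Devroye and Lugosi \cite{DL}.

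\medskip
\noindent\textbf{Part B: Bound on the discrepancy between $\rmD^*_y$ and $\rmT$.}

\begin{theorem}\label{thm:comp}
There are constants $C,c>0$ such that for every $y$,
\[
\pr(|\rmD^*_y-\rmT|>\kappa\sigma)\le C\exp(-c\kappa)\qquad\text{for all }\kappa\ge0.
\]
\end{theorem}

Away from its two ends, a geodesic climbs to the upper layer only to pass over a bad vertex, and the toll keeps these vertices far apart. The counting estimate of Part A therefore also bounds the number of ladders used. This gives a cruder comparison than the one proved in \cite{CN} for truncated weights, but it suffices.

In this way the effective radius and its slab estimate, the modified geodesics, the covering procedure and the entropy bounds for exponential moments of \cite{CN} are all avoided. No result of \cite{CN} is used, and the only estimates we quote are Lemmas \ref{lem:classical} and \ref{lem:tal}.

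\subsection{Proof of the main result assuming Theorems \ref{thm:T} and \ref{thm:comp}}
Together, the two theorems give $\pr(|\rmD^*_y-\mu|>\kappa\sigma)\le C\exp(-c\kappa)$ for all $\kappa\ge0$, with new constants. Integrating in $\kappa$ yields $|\E[\rmD^*_y]-\mu|\le C\sigma/c$. So replacing $\mu$ by $\E[\rmD^*_y]$ shifts $\kappa$ by at most a constant, and Theorem \ref{thm:main} follows. \qed

\subsection{Organization and notation}
Section \ref{sec:resample} defines bad vertices and bounds the cost of closing an edge. Section \ref{sec:animals} contains the counting estimate. Theorems \ref{thm:T} and \ref{thm:comp} are proved in Sections \ref{sec:conc} and \ref{sec:comp}. We use the following conventions.
\begin{itemize}
\item \emph{Constants.} The positive constants $C,c$ depend only on $d$ and $p$ and may change from line to line. The threshold in ``for large $n$'' also depends only on $d$ and $p$.
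\item \emph{Balls and paths.} We set $B(x,r):=\{u\in\Z^d:|u-x|\le r\}$. A \emph{lattice path} is a nearest-neighbor path in $\Z^d$, not necessarily open or self-avoiding.
\item \emph{Arms.} For an integer $r\ge1$, a vertex $u$ \emph{has an $r$-arm} if an open path joins it to some $v$ with $|u-v|\ge r$. This depends only on the edges inside $B(u,r)$.
\item \emph{Derivatives.} A configuration $\omega$ is identified with its set of open edges, and $\nabla_ef(\omega):=f(\omega\setminus e)-f(\omega\cup e)$.
\end{itemize}

\section{The effect of resampling}\label{sec:resample}

\subsection{Good vertices}\label{sec:good}
We need three classical facts about the supercritical phase.

\begin{lemma}\label{lem:classical}
There are constants $\rho_0,C,c>0$ such that for all $u,v\in\Z^d$ and all integers $r\ge1$,
\begin{align}
\pr(|u-u^*|>r)&\le C\exp(-cr),\label{eq:hole}\\
\pr(u\notin\kC_\infty\text{ and }u\text{ has an $r$-arm})&\le C\exp(-cr),\label{eq:finite}\\
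\pr(r<\rmD(u,v)<\infty)&\le C\exp(-cr)\quad\text{if }r\ge\rho_0|u-v|.\label{eq:AP}
\end{align}
\end{lemma}

All three are recorded in \cite[Section 2]{GM10}, the first two with boxes in place of balls, which affects only the constants. The bound \eqref{eq:hole} on holes comes from \cite{DS,GrM}, and the bound \eqref{eq:finite} on finite clusters from \cite{CCGKS,GrM}. The bound \eqref{eq:AP} is the Antal--Pisztora estimate \cite{AP}, in the form of \cite[Corollary 2.2]{GM10}.

We fix an integer $\rho\ge\max\{2,4\rho_0\}$.

\begin{definition}
For $x\in\Z^d$ and an integer $r\ge1$, consider the following properties of a configuration:
\begin{itemize}
\item[(a)] some vertex of $B(x,r)$ has an $r$-arm;
\item[(b)] $\rmD(u,v)\le\rho r$ whenever $u,v\in B(x,2r)$ both have $r$-arms.
\end{itemize}
We call $x$ \emph{$r$-good} if (a) and (b) hold in $\omega$, and also in $\omega\setminus e$ for each of the $2d$ edges $e$ incident to $x$. Otherwise $x$ is \emph{$r$-bad}.
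\end{definition}

\begin{lemma}\label{lem:bad}
The event that $x$ is $r$-bad depends only on the edges inside $B(x,2\rho r)$. Its probability is at most $C\exp(-c_0r)$ for some constant $c_0>0$.
\end{lemma}

\begin{proof}
Properties (a) and (b) involve only paths inside $B(x,(\rho+2)r)\subset B(x,2\rho r)$, which proves the first claim.

Let $H$ be the event that (a) or (b) fails. If (a) fails, then $|x-x^*|>r$. If (b) fails for a pair $u,v$, then either one of them has an $r$-arm and lies outside $\kC_\infty$, or $\rho r<\rmD(u,v)<\infty$. Since $\rho r\ge\rho_0|u-v|$, Lemma \ref{lem:classical} and a union bound give $\pr(H)\le Cr^{2d}\exp(-cr)$. Finally, for each edge $e$,
\[
\pr(\omega\setminus e\in H)=\pr(H\mid e\text{ is closed})\le\pr(H)/(1-p).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:chain}
Suppose that all vertices of a lattice path from $u$ to $v$ with $L\ge0$ edges are $r$-good. If $u'\in B(u,r)$ and $v'\in B(v,r)$ have $r$-arms, then $\rmD(u',v')\le\rho(L+r)$.
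\end{lemma}

\begin{proof}
Let $k=\lfloor L/r\rfloor+1$, and choose vertices $u=z_0,z_1,\dots,z_k=v$ of the path with $|z_i-z_{i-1}|\le r$. Put $w_0=u'$ and $w_k=v'$. For $0<i<k$, use (a) to choose $w_i\in B(z_i,r)$ with an $r$-arm. Both $w_{i-1}$ and $w_i$ lie in $B(z_i,2r)$, so $\rmD(w_{i-1},w_i)\le\rho r$ by (b). Summing over $i$ gives $\rmD(u',v')\le\rho rk\le\rho(L+r)$.
\end{proof}

\subsection{Closing an edge of the geodesic}
In every configuration, travelling in the upper layer shows that
\begin{equation}\label{eq:det}
\dist(\hat u,\hat v)\le\rho|u-v|,\qquad \dist(u,v)\le\rho|u-v|+2M .
\end{equation}
In particular $\rmT\le\rho n$, so $\rmT$ depends only on the edges inside $B(0,\rho n)$.

Let $\gamma$ be a geodesic from $\hat0$ to $\hat y$, selected by a fixed rule. It is self-avoiding and has at most $\rho n$ edges. Its projection to $\Z^d$ is therefore a lattice path from $0$ with at most $\rho n$ edges. The ladders of $\gamma$ cut it into upper pieces, called \emph{flights}, and ground pieces, called \emph{walks}. These alternate, beginning and ending with a flight, and a piece may be a single vertex.

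A ground edge can always be replaced by two ladders and one upper edge. Hence, with $b:=2M+\rho\le C\log^2n$,
\begin{equation}\label{eq:grad}
0\le\nabla_e\rmT\le b,\qquad\text{and}\qquad\nabla_e\rmT=0\ \text{ if $e$ is open and is not a ground edge of $\gamma$}.
\end{equation}

\begin{proposition}\label{prop:close}
Suppose that $\gamma$ crosses the ground edge $e$ from $u$ to $v$, and that $u$ is $r$-good. Then $\nabla_e\rmT\le\rho r$.
\end{proposition}

\begin{proof}
We work in $\omega\setminus e$. If $u$ and $v$ both have $r$-arms, then by (b) we can replace $e$ by an open path with at most $\rho r$ edges.

Suppose that $u$ has no $r$-arm, and let $s$ be the first vertex of the walk containing $e$. The walk joins $s$ to $u$ without using $e$, so $|s-u|<r$ and $|s-v|\le r$. The part of $\gamma$ from $\hat s$ to $v$ contains a ladder, so its length is at least $M$. Replace it by a shortest upper path from $\hat s$ to $\hat v$, followed by the ladder down to $v$. The new path avoids $e$, and it is longer than $\gamma$ by at most $\rho r$.

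If $v$ has no $r$-arm, argue symmetrically with the last vertex of the walk.
\end{proof}

\section{Lattice animals of bad vertices}\label{sec:animals}

Let $N_r$ be the largest size of a set of $r$-bad vertices that are at mutual distances greater than $4\rho r$ and lie on a single lattice path from $0$ with at most $\rho n$ edges. The next lemma is an elementary estimate of greedy lattice animal type; compare \cite{CGGK,Mar}.

\begin{lemma}\label{lem:count}
There are constants $r_0\in\mathbb N$ and $c_1>0$ such that for all integers $r\ge r_0$ and all real $k\ge n\exp(-c_1r)$,
\[
\pr(N_r\ge k)\le\exp(-c_1rk).
\]
\end{lemma}

\begin{proof}
Put $c_1=c_0/(d+2)$. By rounding up, we may assume that $k$ is an integer. If $N_r\ge k$, there are $r$-bad vertices $x_1,\dots,x_k$ at mutual distances greater than $4\rho r$ such that
\[
|x_1|+|x_2-x_1|+\dots+|x_k-x_{k-1}|\le\rho n .
\]
The increments of this sequence form a point of $\Z^{dk}$ with $\ell^1$-norm at most $\rho n$. So the number of possible sequences is at most
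\[
2^{dk}\binom{\rho n+dk}{dk}\le\Big(6\Big(1+\frac{\rho n}{dk}\Big)\Big)^{dk}\le\big(C\exp(dc_1r)\big)^k .
\]
For each sequence the balls $B(x_i,2\rho r)$ are disjoint. By Lemma \ref{lem:bad}, all the $x_i$ are $r$-bad with probability at most $(C\exp(-c_0r))^k$. Thus $\pr(N_r\ge k)\le(C\exp(-2c_1r))^k$, which is at most $\exp(-c_1rk)$ once $r$ exceeds a constant.
\end{proof}

\begin{proposition}\label{prop:V}
Let $V:=\sum_{e\text{ open}}(\nabla_e\rmT)^2$. For large $n$, we have $\pr(V>Cn)\le\exp(-n^{2/3})$.
\end{proposition}

\begin{proof}
For integers $r\ge0$, let $n_r$ be the number of open edges $e$ with $\nabla_e\rmT>\rho r$. By \eqref{eq:grad}, these are ground edges of $\gamma$, so $n_r\le\rho n$. Also $n_r=0$ for $r\ge b$.

For $r\ge1$, the initial vertices of these edges are distinct, and they are $r$-bad by Proposition \ref{prop:close}. Take a maximal subset of them with mutual distances greater than $4\rho r$. It has at most $N_r$ points, and the balls of radius $4\rho r$ around these points cover all the initial vertices. Hence $n_r\le Cr^dN_r$.

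Increase $r_0$ so that $r^{-d-3}\ge\exp(-c_1r)$ for $r\ge r_0$. Since $t^2\le\sum_{r\ge0}(2r+1)\I(t>r)$ for $t\ge0$,
\[
V\le\rho^2\sum_{r\ge0}(2r+1)n_r\le Cn+C\sum_{r=r_0}^br^{d+1}N_r .
\]
The right side is at most $Cn$ if $N_r<nr^{-d-3}$ for all $r_0\le r\le b$. By Lemma \ref{lem:count}, this condition fails with probability at most $b\exp(-c_1nb^{-d-2})$. As $b\le C\log^2n$, that is at most $\exp(-n^{2/3})$ for large $n$.
\end{proof}

\section{Subdiffusive concentration of $\rmT$}\label{sec:conc}

Since $0\le\rmT\le\rho n$, Theorem \ref{thm:T} is trivial for bounded $n$. In this section $n$ is large.

\subsection{Variance bound via Talagrand's inequality}

\begin{lemma}[{Talagrand \cite[Theorem 1.5]{Tal}}]\label{lem:tal}
There is $C=C(p)$ such that every real function $f$ of finitely many edges satisfies
\[
\Var(f)\le C\sum_{e:\,\nabla_ef\not\equiv0}\frac{\|\nabla_ef\|_2^2}{1+\log\big(\|\nabla_ef\|_2/\|\nabla_ef\|_1\big)},
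\]
where the norms are those of $L^2(\pr)$ and $L^1(\pr)$.
\end{lemma}

Splitting the sum according to whether $\|\nabla_ef\|_2\ge n^{1/10}\|\nabla_ef\|_1$, we obtain
\begin{equation}\label{eq:tal}
\Var(f)\le\frac{C}{\log n}\sum_e\|\nabla_ef\|_2^2+Cn^{1/5}\sum_e\|\nabla_ef\|_1^2 .
\end{equation}
Moreover, $\nabla_ef$ does not depend on the state of $e$, so
\begin{equation}\label{eq:open}
\E\big[|\nabla_ef|^q\big]=p^{-1}\E\big[|\nabla_ef|^q\,\I(e\text{ open})\big],\qquad q=1,2.
\end{equation}

Let $m:=\lceil n^{1/4}\rceil$ and $\Lambda:=B(0,m)$, and define
\[
\rmF:=\frac1{\#\Lambda}\sum_{z\in\Lambda}\rmT^z,\qquad\rmT^z:=\dist\big(\hat z,\widehat{z+y}\big).
\]
Each $\rmT^z$ is $\rmT$ evaluated in a translated configuration. By \eqref{eq:det} and \eqref{eq:grad}, in every configuration,
\begin{equation}\label{eq:F}
0\le\rmF\le\rho n,\qquad|\rmF-\rmT|\le2\rho m,\qquad0\le\nabla_e\rmF\le b,\qquad\sum_{e\text{ open}}\nabla_e\rmF\le b\rho n .
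\end{equation}
Let $\mu$ be a median of $\rmF$, let $G$ be either $\rmF-\mu$ or $\mu-\rmF$, and put $\varepsilon:=\exp(-n^{3/5})$.

\begin{proposition}\label{prop:var}
There is a constant $C_1\ge1$ such that for all $a\in\mathbb R$ and $h\ge b$, the function $f:=\min\{(G-a)_+,h\}$ satisfies
\[
\Var(f)\le C_1\sigma^2\big(\pr(G>a-h)+\varepsilon\big).
\]
\end{proposition}

\begin{proof}
Let $A=\{G>a-h\}$. Changing one edge moves $G$ by at most $b\le h$, so $\nabla_ef=0$ outside $A$. As $f$ is a $1$-Lipschitz function of $G$,
\begin{equation}\label{eq:local}
|\nabla_ef|\le\I(A)\,\nabla_e\rmF .
\end{equation}
We bound the two sums in \eqref{eq:tal}.

\emph{The first sum.} The variable $V^z:=\sum_{e\text{ open}}(\nabla_e\rmT^z)^2$ has the law of $V$, and $V^z\le b^2\rho n$ by \eqref{eq:grad}. Using \eqref{eq:open}, \eqref{eq:local} and Jensen's inequality, and then Proposition \ref{prop:V}, we get
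\[
\sum_e\|\nabla_ef\|_2^2\le\frac1{p\,\#\Lambda}\sum_{z\in\Lambda}\E[V^z\I(A)]\le Cn\,\pr(A)+Cb^2n\exp(-n^{2/3})\le Cn\big(\pr(A)+\varepsilon\big).
\]

\emph{The second sum.} By \eqref{eq:open}, \eqref{eq:local} and \eqref{eq:F},
\[
\sum_e\|\nabla_ef\|_1\le p^{-1}b\rho n\,\pr(A).
\]
Now fix $e$. By \eqref{eq:det}, any two endpoints of the edges $e-z$, $z\in\Lambda$, are at distance at most $\rho(2m+1)+2M\le Cm$ in the two-layer graph. Considering its first and last visits to these endpoints, we see that $\gamma$ contains at most $Cm$ of the ground edges $e-z$. Translation invariance, \eqref{eq:open} and \eqref{eq:grad} then give
\[
\|\nabla_ef\|_1\le\E[\nabla_e\rmF]=\frac1{\#\Lambda}\sum_{z\in\Lambda}\E[\nabla_{e-z}\rmT]\le\frac{Cbm}{\#\Lambda}\le Cbm^{1-d}\le Cbn^{-1/4}.
\]
Multiplying the last two displays,
\[
n^{1/5}\sum_e\|\nabla_ef\|_1^2\le Cb^2n^{19/20}\,\pr(A)\le C\sigma^2\,\pr(A).
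\]
Inserting the two bounds into \eqref{eq:tal} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:T}}
Take $h=2\sqrt{C_1}\,\sigma$, which exceeds both $b$ and $2\rho m$ for large $n$. For integers $k\ge0$, set $q_k=\pr(G>2kh)$.

Apply Proposition \ref{prop:var} with $a=(2k+1)h$. Since $0$ is a median of $G$, we have $\pr(f=0)\ge1/2$. Also $\pr(f=h)\ge q_{k+1}$. With $f'$ an independent copy of $f$,
\[
\frac{h^2}2\,q_{k+1}\le h^2\,\pr(f=0)\,\pr(f=h)\le\frac12\E[(f-f')^2]=\Var(f)\le\frac{h^2}4(q_k+\varepsilon).
\]
Thus $q_{k+1}\le(q_k+\varepsilon)/2$, and by induction $q_k\le2^{-k}+\varepsilon$.

If $k\le n^{3/5}$, then $\varepsilon\le2^{-k}$. If $k>n^{3/5}$, then $2kh>\rho n\ge|G|$, so $q_k=0$. Hence $q_k\le2^{1-k}$ for every $k$ and for both choices of $G$. Since $|\rmF-\rmT|\le h$,
\[
\pr\big(|\rmT-\mu|>(2k+1)h\big)\le2^{2-k}\qquad\text{for all }k\ge0,
\]
which proves the theorem. \qed

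\section{Comparison of the chemical distance and the two-layer distance}\label{sec:comp}

Let $J$ be the number of walks of $\gamma$, so that there are $J+1$ flights. Let $K$ be the smallest integer $r\ge1$ such that every $x\in B(0,\rho n)$ is $r$-good and satisfies $|x-x^*|\le r$. By \eqref{eq:hole} and Lemma \ref{lem:bad}, we have $\pr(K>r)\le Cn^d\exp(-cr)$. For $r$ above a large multiple of $\log n$, the exponential absorbs the factor $n^d$. Therefore
\begin{equation}\label{eq:K}
\pr(K>\kappa\log n)\le C\exp(-c\kappa)\qquad\text{for all }\kappa\ge0 .
\end{equation}

\begin{proposition}\label{prop:comp}
Almost surely:
\begin{itemize}
\item[(i)] $J\le N_\ell+1$;
\item[(ii)] $|\rmD^*_y-\rmT|\le\min\{\rho(n+K),\ 2M+(2J+2)\rho K\}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) If $\hat z$ and $\hat z'$ lie on different flights, then $\gamma$ uses at least two ladders between them. So $2M\le\dist(\hat z,\hat z')\le\rho|z-z'|$, and
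\begin{equation}\label{eq:sep}
|z-z'|\ge6\rho\ell .
\end{equation}
In particular, the two ends of any walk are at least $6\rho\ell$ apart, so both have $\ell$-arms.

Consider a flight other than the first and the last, going from $\hat u$ to $\hat v$ with $L$ edges. Then $u$ and $v$ are ends of walks, so they have $\ell$-arms. The part of $\gamma$ from $u$ to $v$ is a geodesic of length $\rho L+2M$, whence
\[
\rmD(u,v)\ge\rho L+2M>\rho(L+\ell).
\]
By Lemma \ref{lem:chain}, the projection of this flight contains an $\ell$-bad vertex. Choose one such vertex for each of these flights. The chosen vertices lie on the projection of $\gamma$, and by \eqref{eq:sep} their mutual distances exceed $4\rho\ell$. Hence $N_\ell\ge J-1$.

(ii) Every point of $\kC_\infty$ has a $K$-arm. So if a lattice path with $L$ edges joins $u$ to $v$ inside $B(0,\rho n)$, Lemma \ref{lem:chain} with $u'=u^*$ and $v'=v^*$ gives
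\begin{equation}\label{eq:star}
\rmD^*(u,v)\le\rho L+\rho K .
\end{equation}
In particular $\rmD^*_y\le\rho(n+K)$. Since $0\le\rmT\le\rho n$, the first bound follows.

For the second bound, we claim that each flight or walk of $\gamma$, with ends projecting to $u$ and $v$, satisfies
\[
\rmD^*(u,v)\le(\text{length of the piece})+\rho K .
\]
For a flight this is \eqref{eq:star}. For a walk with $|u-v|<K$, both $u^*$ and $v^*$ lie in $B(u,2K)$, so $\rmD^*(u,v)\le\rho K$ by (b). For a walk with $|u-v|\ge K$, the vertex $u$ has a $K$-arm, so it is connected to $u^*$ by (b). Then the walk lies in $\kC_\infty$, and $\rmD^*(u,v)=\rmD(u,v)$ is at most its length. This proves the claim.

Summing over the $2J+1$ pieces and using the triangle inequality for $\rmD^*$, we get
\[
\rmD^*_y\le\rmT+(2J+1)\rho K .
\]
Conversely, we can go from $\hat0$ to $\hat y$ by travelling in the upper layer to the point above $0^*$, descending, following a shortest open path to $y^*$, and climbing again. This gives $\rmT\le\rmD^*_y+2M+2\rho K$.
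\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:comp}.}
Put $j=\sigma/\log n$. We apply Proposition \ref{prop:comp}, using the second bound in (ii) when $N_\ell<j$ and the first bound otherwise. Since $1\le M\le Cj$ and $K\ge1$, we obtain
\begin{equation}\label{eq:final}
|\rmD^*_y-\rmT|\le C\sigma\frac{K}{\log n}+\rho n\,\I(N_\ell\ge j).
\end{equation}
By \eqref{eq:K}, the first term on the right exceeds $\kappa\sigma/2$ with probability at most $C\exp(-c\kappa)$.

For the second term, note that $\ell j\ge\sigma\log n=n/\sigma$. For large $n$ we have $\ell\ge r_0$ and $j\ge n\exp(-c_1\ell)$, so Lemma \ref{lem:count} gives
\[
\pr(N_\ell\ge j)\le C\exp(-c_1n/\sigma).
\]
After enlarging $C$, this holds for all $n\ge2$. The second term in \eqref{eq:final} can exceed $\kappa\sigma/2$ only if $n/\sigma>\kappa/(2\rho)$. It therefore does so with probability at most $C\exp(-c_1\kappa/(2\rho))$, and the theorem follows. \qed

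\end{document}
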